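# Mapping the band gaps of an arbitrary optical superlattice onto a finite spin matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in a superlattice of two standing waves with periods in the ratio 1:2 obeys the Whittaker–Hill equation, as does a planar rotor in combined fields. Its gaps close at integer values of an index $\kappa$. We extend this closing rule to any finite number $d$ of commensurate harmonics, with arbitrary phases and depths. For each gap index $n$ we construct a real-analytic, globally invertible change of the $d$ complex lattice amplitudes, after which the gap width is the modulus of an explicit $n\times n$ determinant times a positive factor. The set of closings is therefore diffeomorphic to an explicit algebraic hypersurface, and every closing of a nonzero potential is conical. For $d\ge3$ these closings form one connected manifold, and almost none of them has a reflection symmetry. The Chern number of any pump cycle is a winding number of the determinant, and for $d\ge3$ it is the only homotopy invariant of the cycle. For a rotor with three harmonics, the $n$th pair of levels crosses on exactly $\lceil n/2\rceil$ curves at any nonzero strength of the third harmonic.

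## 1. Introduction

Superimposed standing waves with commensurate periods allow the unit cell of an optical lattice to be shaped with great freedom [1,2]. The depths and phases at which a band gap closes are of special interest, because there the bands exchange symmetry labels and the charge carried by an adiabatic pump changes [3,4]. On a circle the same Hamiltonian describes a planar rotor in external fields, and gap closings become level crossings.

Mirahmadi, Friedrich, Schmidt and Pérez-Ríos [5] used this correspondence for two lattices with period ratio 1:2 and zero relative phase. From the theory of the Whittaker–Hill equation [6–8] they obtained the closings at all depths: for integer $\kappa$, every second gap beyond the first few vanishes. That theory rests on a three-term recurrence, which is lost once a third harmonic is added.

Here we obtain an exact closing rule for every finite number of harmonics. We construct a flow that scales the lattice down to zero depth while readjusting its lower harmonics. The flow never opens or closes the chosen gap, so it reduces a lattice of any depth to a weak one, where the problem is algebraic.

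A single harmonic never closes a gap [9]. Beyond two harmonics, the results known to us concern weak potentials [10,11,13], high gaps [12], or special families [14]. The closest constructions are Pöschel's adapted Fourier coefficients [15], which describe the high gaps of potentials in a bounded set, and the Birkhoff coordinates [16], which describe all gaps in the infinite-dimensional space of potentials. Neither respects a restriction to finitely many harmonics. Our flow combines two known ideas: the action of reparametrizations of the circle on Hill operators [17], and vector fields of Loewner–Kufarev type [18]. To our knowledge, the resulting gap formula and its consequences for $d\ge3$ are new.

Section 2 introduces the Hamiltonian and the spin matrix, and Section 3 states and proves the gap formula. Section 4 determines the geometry of the closings. Section 5 treats rotor level crossings and their link to quasi-exact solvability, and Section 6 treats pumping. Section 7 concludes. The appendices supply the weak-lattice estimates and an algebraic property of the determinant.

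## 2. An atom interacting with a superlattice of $d$ harmonics

We measure position by $\theta=2\pi x/a$, with $a$ the lattice constant, and energy in units of $2\pi^2\hbar^2/(ma^2)$. Up to a constant, any finite set of commensurate standing waves gives

$$H=-\frac{d^2}{d\theta^2}+V(\theta),\qquad V=\sum_{k=1}^d\left(v_ke^{ik\theta}+\bar v_ke^{-ik\theta}\right),\qquad v\in\mathbb C^d. \tag{1}$$

Some amplitudes may vanish, so all rational period ratios are included. The potential $V_s\cos^2\theta+V_\ell\cos(\theta-\varphi)$ of [5] has $v_1=\tfrac12V_\ell e^{-i\varphi}$ and $v_2=\tfrac14V_s$.

The band edges are ordered as $E_0<E_1^-\le E_1^+<E_2^-\le E_2^+<\cdots$, and the states at $E_n^\pm$ obey $\psi(\theta+2\pi)=(-1)^n\psi(\theta)$ [6]. They are also the periodic or antiperiodic levels of the rotor. We fix $n\ge1$ and study the width $\gamma_n=E_n^+-E_n^-$.

In a weak lattice, this gap is opened by scattering from momentum $-n/2$ to $n/2$. The intermediate momentum $l-n/2$ has energy denominator $l(n-l)$. Keeping only forward steps gives the polynomial

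$$P_n(u)=\sum_{r\ge1}\ \sum_{0=l_0<l_1<\dots<l_r=n}\frac{u_{l_1-l_0}\,u_{l_2-l_1}\cdots u_{l_r-l_{r-1}}}{\prod_{i=1}^{r-1}l_i(n-l_i)},\tag{2}$$

where $u_k=0$ for $k>d$. For example,

$$P_1=u_1,\qquad P_2=u_2+u_1^2,\qquad P_3=u_3+u_1u_2+\tfrac14u_1^3 .$$

With the scaling $\Lambda_su=(su_1,s^2u_2,\dots,s^du_d)$, we have $P_n(\Lambda_su)=s^nP_n(u)$. Appendix A shows that, uniformly for bounded $u$,

$$\gamma_n(\Lambda_su)=2s^n|P_n(u)|+O(s^{n+1})\qquad(s\to0^+).\tag{3}$$

This weak-lattice limit is standard [10,11].

The polynomial is a determinant, in a form familiar from Virasoro singular vectors [19]. On polynomials in $x$ of degree less than $n$, let

$$J_-=\partial_x,\qquad J_+=(n-1)x-x^2\partial_x .$$

These are the ladder operators of spin $(n-1)/2$ used in quasi-exactly solvable problems [20]. Then

$$[(n-1)!]^2P_n(u)=\det\big(u_1-T_n(u)\big),\qquad T_n(u)=J_+-\sum_{k=2}^du_kJ_-^{\,k-1}.\tag{4}$$

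To see this, note that $u_1-T_n$ is a Hessenberg matrix in the monomial basis. Its determinant is a sum over divisions of the basis into consecutive blocks. The block $x^{l_{i-1}},\dots,x^{l_i-1}$ contributes $u_{l_i-l_{i-1}}\prod_{l_{i-1}<l<l_i}l(n-l)$. Dividing by $\prod_{l=1}^{n-1}l(n-l)=[(n-1)!]^2$ gives (2).

## 3. Renormalized amplitudes and the exact gap formula

Write $\langle f\rangle$ for the mean of $f$ over a period and $f_k$ for its Fourier coefficients. Let $\psi_\pm$ be real orthogonal eigenfunctions at $E_n^\pm$ with $\langle\psi_\pm^2\rangle=1$, and put

$$\rho=\tfrac12(\psi_+^2+\psi_-^2),\qquad\sigma=\tfrac12(\psi_+^2-\psi_-^2).$$

The density $\rho$ depends only on the spectral projection onto the pair $E_n^\pm$. This pair is always separated from the other eigenvalues with the same boundary condition. Hence each $\rho_j$ is a real-analytic function of $v$ on all of $\mathbb C^d$, even where the gap closes. Since $\rho\ge0$ and $\rho_0=1$, we also have $|\rho_j|\le1$.

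We define the *renormalized amplitudes* $w=W_n(v)$ by

$$\frac{du_k}{ds}=2\sum_{j=1}^{d-k}(k-j)\,s^{j-1}\,\overline{\rho_j(\Lambda_su)}\;u_{k+j},\qquad u(1)=v,\qquad w=u(0).\tag{5}$$

**Theorem.** *Let $n,d\ge1$.*

*(a) $W_n$ is a real-analytic diffeomorphism of $\mathbb C^d$ with $W_n(0)=0$. It commutes with translations $v_k\mapsto e^{ikt}v_k$ and with the reflection $v\mapsto\bar v$, and it is unchanged by appending zero amplitudes. Let $N$ be the strictly upper triangular matrix with $N_{k,k+j}=2|k-j|$ for $j\ge1$. Then*

$$|w_k-v_k|\le\sum_{l>k}(e^N)_{kl}\,|v_l|.\tag{6}$$

*In particular, $w_d=v_d$.*

*(b) For every $v\in\mathbb C^d$,*

$$\gamma_n(v)=2\,|P_n(w)|\,e^{R_n(v)},\tag{7}$$

*where $R_n$ is real and bounded on bounded sets. Thus the $n$th gap is closed if and only if $w_1$ is an eigenvalue of $T_n(w)$.*

### 3.1 Proof of part (a)

The right side of (5) is real-analytic in $(s,u)$, including at $s=0$. For $0\le s\le1$, the modulus of its $k$th component is at most $\sum_lN_{kl}|u_l|$. Solutions therefore exist on all of $[0,1]$ for data prescribed at either endpoint. The map between the endpoints is consequently a real-analytic diffeomorphism, and iterating the integral form of (5) gives (6).

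A translation multiplies $\rho_j$ by $e^{ijt}$, and the reflection conjugates it. Both preserve (5). Finally, if $v_d=0$, then $u_d\equiv0$ and the system reduces to the one for $d-1$ harmonics.

### 3.2 Evolution of the gap width

Consider the family of lattices $v(s)=\Lambda_su(s)$, which equals $v$ at $s=1$ and vanishes at $s=0$. A dot will denote $s\,d/ds$. Equation (5) becomes

$$\dot v_k=X_k,\qquad X_k=kv_k+2\sum_{j\ge1}(k-j)\bar\rho_jv_{k+j}.\tag{8}$$

Here $v_k=0$ for $k>d$, so $X_k=0$ for those $k$ as well. We also set $v_0=0$ and $v_{-k}=\bar v_k$.

Put $\gamma=\gamma_n$ and $E=\tfrac12(E_n^++E_n^-)$, and define

$$L=-\tfrac14\partial_\theta^3+(V-E)\partial_\theta+\tfrac12V'.$$

This operator is skew-symmetric on periodic functions. The square $f=\psi_\pm^2$ satisfies $f'''=4(V-E_n^\pm)f'+2V'f$. Hence $L\psi_\pm^2=\pm\tfrac{\gamma}{2}(\psi_\pm^2)'$, that is,

$$L\rho=\tfrac\gamma2\,\sigma',\qquad L\sigma=\tfrac\gamma2\,\rho'.\tag{9}$$

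In Fourier space,

$$(Lf)_k=i\Big(\frac{k^3}4-Ek\Big)f_k+\frac i2\sum_l(k+l)\,v_{k-l}f_l.\tag{10}$$

Let $\Omega$ multiply the $k$th Fourier coefficient by $|k|$. Let $h$ be the Hilbert transform of $\rho$, defined by $h_l=-i\,\mathrm{sgn}(l)\rho_l$. It is real and satisfies $h'=\Omega\rho$.

The function $h+i\rho$ has no positive Fourier modes. Its coefficients are $i$ at $l=0$ and $2i\bar\rho_j$ at $l=-j<0$. For every $k\ge1$, equation (10) therefore gives

$$\big(L(h+i\rho)\big)_k=-\frac k2v_k-\sum_{j\ge1}(k-j)\bar\rho_jv_{k+j}=-\frac12X_k .$$

By (9), $i(L\rho)_k=-\tfrac\gamma2k\sigma_k$. It follows that $X_k=\gamma k\sigma_k-2(Lh)_k$ for all $k\ge1$. A real function is determined up to a constant by its positive Fourier modes, so

$$\dot V=\gamma\,\Omega\sigma-2Lh+\text{const}.\tag{11}$$

The term $Lh$ is the change of potential caused by a reparametrization of the circle [17]. Taking $h$ to be the Hilbert transform of $\rho$ is what prevents new harmonics from appearing.

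Where $\gamma>0$, both edges are simple eigenvalues, and the Hellmann–Feynman theorem gives $\dot\gamma=2\langle\sigma\dot V\rangle$. The constant in (11) drops out because $\langle\sigma\rangle=0$. Skew-symmetry and (9) then yield

$$\begin{aligned}\dot\gamma&=2\gamma\langle\sigma\,\Omega\sigma\rangle+4\langle h\,L\sigma\rangle\\&=2\gamma\langle\sigma\,\Omega\sigma\rangle+2\gamma\langle h\rho'\rangle\\&=2\gamma\big(\langle\sigma\,\Omega\sigma\rangle-\langle\rho\,\Omega\rho\rangle\big).\end{aligned}$$

We have obtained the exact evolution law

$$s\frac{d\gamma}{ds}=\nu\,\gamma,\qquad\nu=-2\big\langle\psi_+^2\,\Omega\psi_-^2\big\rangle.\tag{12}$$

### 3.3 Proof of part (b)

Along the trajectory, $\max|V|\le Cs$. Appendix A then gives $|\nu-n|\le C's$. Both constants are uniform for $v$ in a bounded set.

By (12), $\ln\gamma$ has a bounded derivative wherever $\gamma>0$ and $s$ is bounded away from zero. So $\gamma$ cannot pass from a positive value to zero, in either direction, within $(0,1]$. It is either positive throughout this interval or identically zero. Moreover, since $u(s)\to w$, equation (3) gives

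$$\gamma(v(s))/s^n\to2|P_n(w)|\qquad(s\to0).$$

If $\gamma_n(v)=0$, this limit shows that $P_n(w)=0$, and (7) holds with $R_n=0$. If $\gamma_n(v)>0$, integrating (12) gives (7) with

$$R_n(v)=\int_0^1\frac{\nu(s)-n}{s}\,ds,\qquad|R_n|\le C'.\tag{13}$$

This completes the proof. ∎

For $d=3$, retaining the factor $s^{j-1}$ in (5) sharpens (6) to

$$w_3=v_3,\qquad|w_2-v_2|\le2|v_3|,\qquad|w_1-v_1|\le|v_3|.\tag{14}$$

As a check, take $n=2$ and $d=3$. First-order perturbation theory gives $\rho_1=\tfrac23v_1$, so (5) yields

$$P_2(w)=v_2+v_1^2-\tfrac23\bar v_1v_3+O(|v|^3).$$

This is the full second-order coupling. The last term comes from the two scattering paths with a backward step, which (2) omits and the renormalization restores.

## 4. Geometry of the gap closings

Let $Z_n\subset\mathbb C^d$ be the set where the $n$th gap is closed, and let $G_n$ be its complement. By the theorem,

$$Z_n=W_n^{-1}\big(\{P_n=0\}\big).\tag{15}$$

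The map $W_n$ preserves $v_d$, and $\Lambda_s$ with complex $s$ relates any two nonzero values of $w_d$. The pattern of closings in the variables $v_1,\dots,v_{d-1}$ is therefore the same, up to a diffeomorphism, at every nonzero depth of the shortest lattice.

Appendix B shows that $P_n$ has no critical point other than possibly the origin. Thus $Z_n\setminus\{0\}$ is a real-analytic manifold of codimension two. Near each of its points, (7) places $\gamma_n$ between two positive multiples of the distance to $Z_n$. In this sense *every closing of a nonzero potential is conical*.

For the global structure we use the following results of Milnor [21] and Milnor and Orlik [22]. Let $P$ be a polynomial on $\mathbb C^d$ with $P(\Lambda_su)=s^nP(u)$, whose only critical point is the origin. Then:

- $P:\mathbb C^d\setminus P^{-1}(0)\to\mathbb C\setminus\{0\}$ is a locally trivial fibration.
- Its fibre is homotopy equivalent to a bouquet of $\prod_{k=1}^d(n/k-1)$ spheres of dimension $d-1$.
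- For $d\ge3$, the set $P^{-1}(0)\setminus\{0\}$ is connected.

These results apply to $P_n$ when $n>d$. When $n\le d$, $P_n$ equals $u_n$ plus a polynomial in the lower variables. It is then a coordinate function, and the same conclusions hold with a contractible fibre. In both cases, *the map $P_n\circ W_n$ fibres $G_n$ over the punctured plane, and the fibre has the homotopy type of a bouquet of*

$$\mu=\binom{n-1}{d}\tag{16}$$

*spheres of dimension $d-1$. For $d\ge3$, the manifold $Z_n\setminus\{0\}$ is connected.*

For two harmonics, the closings fall into separate branches labelled by $\kappa$ (Section 5). Once a third harmonic is available, any two of these branches can be joined through nonzero potentials without opening the gap.

Nor does a closing require reflection symmetry. The potentials that are even about some point are the translates of real vectors $v$. By part (a) and (15), the closings among them form a set of dimension at most $(d-1)+1=d$. Since $Z_n$ has dimension $2d-2$, *for $d\ge3$ almost every closing occurs in a lattice with no centre of reflection*.

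## 5. Level crossings of the rotor and quasi-exact solvability

For real $v$, the rotor potential $2\sum_kv_k\cos k\theta$ is even, and $v(s)$ stays real. If the gap is open, the parity of each edge state is constant along the flow. Appendix A determines the order of the two parities at small $s$. Equation (7) thus takes the signed form

$$E_n^{\rm even}-E_n^{\rm odd}=2P_n(w)\,e^{R_n(v)}.\tag{17}$$

The real zeros of $P_n$ give all crossings of this pair of levels, and its sign gives their order.

**One and two harmonics.** For $d\le2$, the right side of (5) vanishes. For $d=2$ this is because the only term has $k=j=1$. Hence $w=v$.

For $d=1$, $P_n\propto v_1^n$, which is Ince's theorem [9]. For $d=2$ and $v_2\ne0$, the matrix $T_n$ is similar to $\sqrt{-v_2}\,(J_++J_-)$. The spin operator $J_++J_-$ has eigenvalues $n-1,n-3,\dots,1-n$. The gap therefore closes exactly when

$$V_\ell^2e^{-2i\varphi}=-m^2V_s\quad\text{for some }m\in\{n-1,n-3,\dots\},\ m\ge0.\tag{18}$$

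At $\varphi=0$ and $V_s<0$, this is the rule of [5–8], with $m=\kappa=|V_\ell|/\sqrt{-V_s}$. The integer $\kappa$ is thus an eigenvalue of a spin component, and $T_n$ is the matrix that replaces this component in general.

**Three harmonics.** Fix a real $v_3\ne0$. Applying $\Lambda_s$ with real $s\neq0$ to $w$, we may normalize $w_3=\tfrac12$. The eigenvalue equation $T_np=w_1p$ reads

$$p''+2(x^2+w_2)p'+2\big(w_1-(n-1)x\big)p=0 .$$

Its highest power of $x$ forces a nonzero polynomial solution to have degree $n-1$. The substitution $y=p\,e^{x^3/3+w_2x}$ gives

$$-y''+(x^4-2bx^2+2nx)y=\lambda y,\qquad b=-w_2,\quad\lambda=2w_1-w_2^2.\tag{19}$$

This is the quasi-exactly solvable quartic of Bender and Boettcher [23]. Eremenko and Gabrielov [24, Theorem 1] proved that the real pairs $(b,\lambda)$ admitting such a solution form exactly $\lceil n/2\rceil$ disjoint, analytically embedded copies of the real line.

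The map $(v_1,v_2)\mapsto(b,\lambda)$ is a real-analytic diffeomorphism of the plane. Consequently, *at every fixed $v_3\ne0$, the $n$th pair of rotor levels crosses on exactly $\lceil n/2\rceil$ disjoint analytic curves in the $(v_1,v_2)$ plane, none of which is a closed loop.*

## 6. Relative phases and topological pumping

Let the lowest $n$ bands be filled, and let $v$ traverse a closed curve $\Gamma$ in $G_n$ adiabatically. The lower gaps are allowed to close. The number of atoms pumped towards increasing $\theta$ is the Chern number $C_n(\Gamma)$ [3]. It is invariant under deformations of $\Gamma$ and additive under composition of cycles. It therefore defines a homomorphism $\pi_1(G_n)\to\mathbb Z$.

For $d\ge3$, the fibre in Section 4 is simply connected. The homotopy sequence of the fibration gives $\pi_1(G_n)\cong\mathbb Z$, with the isomorphism given by the winding number of $P_n\circ W_n$. Hence $C_n$ is a fixed multiple of that winding number.

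To find the multiple, slide the whole lattice through one period, $V(\theta)\to V(\theta-t)$ with $0\le t\le2\pi$. This carries $n$ atoms [3]. It also multiplies $v_k$ by $e^{-ikt}$, and so, by part (a), multiplies $P_n(w)$ by $e^{-int}$. We conclude that

$$C_n(\Gamma)=-\frac1{2\pi}\oint_\Gamma d\arg P_n\big(W_n(v)\big).\tag{20}$$

Appending zero amplitudes extends (20) to $d\le2$.

It also follows that, *for $d\ge3$, two pump cycles can be deformed into each other with the $n$th gap open if and only if their Chern numbers agree, and every integer occurs.* The threshold $d=3$ is sharp. For $d=2$ and $n\ge3$, the fundamental group of the fibre is free of rank $\binom{n-1}2$ and injects into $\pi_1(G_n)$. There are then cycles that pump nothing but cannot be contracted. A third harmonic makes all of them contractible.

The bounds on $W_n$ give criteria that do not require solving (5). In a suitably rescaled monomial basis, $J_\pm$ are shifts with weights $\sqrt{l(n-l)}\le n/2$. For any $c>0$, a further diagonal rescaling makes $\|J_-\|\le c$ and $\|J_+\|\le n^2/(4c)$. For $d=3$, every eigenvalue of $T_n(w)$ thus has modulus at most $n^2/(4c)+c|w_2|+c^2|w_3|$. By (14), the $n$th gap is open for all phases whenever

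$$|v_1|>\frac{n^2}{4c}+c\,|v_2|+(1+c)^2|v_3|\quad\text{for some }c>0.\tag{21}$$

This inequality persists as $v_2$ and $v_3$ are reduced to zero. Under (21), sliding only the longest lattice therefore pumps exactly $n$ atoms per cycle.

## 7. Conclusions and prospects

The closing rule of the 1:2 superlattice is the two-harmonic case of a rule valid for every finite commensurate superlattice: the $n$th gap vanishes exactly when the first renormalized amplitude is an eigenvalue of the spin matrix $T_n$. No assumption on depth, phase or sign of detuning is needed. The rule determines the global geometry of the closings and, for three or more harmonics, classifies pump cycles completely.

For $d\ge3$, the map $W_n$ is defined by a differential equation involving the band-edge density. We have bounds for it but no elementary expression, and we do not obtain the band-edge wavefunctions in closed form. The results on connectedness, the number of crossing curves and the classification of pumps are unaffected by this. The map also depends on $n$, so simultaneous closings of several gaps remain a separate problem.

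## Appendix A. The weak-lattice limit

**Derivation of (3).** We use the standard two-level reduction [11,15]. Take amplitudes $\Lambda_su$ with $u$ in a bounded set. Use the basis $e_l=e^{i(l-n/2)\theta}$, $l\in\mathbb Z$, and write the energy as $n^2/4+z$. Define

$$Ge_l=\frac{e_l}{z+l(n-l)}\quad(l\ne0,n),\qquad Ge_0=Ge_n=0 .$$

For $|z|\le\frac12$ and small $s$, the series $V\sum_{r\ge0}(GV)^r$ converges and is analytic in $(s,z)$. Let $S(z)$ be its $2\times2$ block on $e_0,e_n$. Eliminating the other components reduces the eigenvalue problem to $S(z)\xi=z\xi$.

For real $s$ and $z$, the matrix $S$ is Hermitian. Complex conjugation exchanges $e_0$ and $e_n$ and commutes with $V$ and $G$. The two diagonal entries therefore have a common value $\alpha(z)=O(s^2)$.

The entry $\beta(z)$ leading from $e_0$ to $e_n$ is a sum over walks from $0$ to $n$. A walk with steps $k_i$ carries the factor $s^{\sum|k_i|}$. The exponent is $n$ for increasing walks and at least $n+2$ for all others. Hence

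$$\beta(z)=s^n\big[P_n(u)+O(|z|+s^2)\big].$$

Both $\partial_z\alpha$ and $\partial_z\beta$ are $O(s^2)$. By contraction, each of the equations $z=\alpha(z)\pm|\beta(z)|$ has a unique small solution $z_\pm=O(s)$. Subtracting them gives

$$\gamma_n=z_+-z_-=\big(|\beta(z_+)|+|\beta(z_-)|\big)\big(1+O(s^2)\big),$$

which is (3).

For real $u$, the entry $\beta$ is real. The even state corresponds to $e_0+e_n$ and has $z=\alpha+\beta$, while the odd state has $z=\alpha-\beta$. This fixes the sign in (17).

**Estimate of $\nu$.** Let $M=\max|V|$. The min–max principle gives $|E_n^\pm-n^2/4|\le M$, and thus $\langle(\psi_\pm')^2\rangle\le n^2/4+2M$. The Sobolev space $H^1$ is an algebra in one dimension. So $\nu$, as defined in (12), is a bounded Lipschitz function of $(\psi_+,\psi_-)$ on bounded subsets of $H^1$.

The equation

$$(-\partial_\theta^2-n^2/4)\psi_\pm=(E_n^\pm-n^2/4-V)\psi_\pm$$

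shows that the component of $\psi_\pm$ orthogonal to $e_0,e_n$ is $O(M)$ in $H^1$. For small $M$, the pair $\psi_\pm$ is therefore within $O(M)$ of a real orthonormal basis of the span of $e_0,e_n$. The squares of such a basis are $1\pm\cos(n\theta-\chi)$ for some $\chi$, and for these $\nu=n$. Together with the boundedness of $\nu$, this gives $|\nu-n|\le CM$ for $M$ in any bounded range.

## Appendix B. Critical points of $P_n$

If $n\le d$, then $\partial P_n/\partial u_n=1$ and there are no critical points. Suppose $n>d$. Set $c_0=1$, $c_l=0$ for $l<0$, and

$$l(n-l)c_l=\sum_{k=1}^du_kc_{l-k}\qquad(1\le l<n).\tag{B1}$$

Then $c_l$ is the total weight in (2) of the increasing walks from $0$ to $l$, including the denominator at $l$. By the symmetry $l\mapsto n-l$, the corresponding weight from $l$ to $n$ is $c_{n-l}$.

Write $c(\zeta)=\sum_{l=0}^{n-1}c_l\zeta^l$ and $c(\zeta)^2=\sum_my_m\zeta^m$. Differentiating (2) with respect to $u_k$ removes one step of length $k$, so

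$$\frac{\partial P_n}{\partial u_k}=\sum_lc_lc_{n-k-l}=y_{n-k}.\tag{B2}$$

Let $D=\zeta\partial_\zeta$, $U=\sum_ku_k\zeta^k$ and $f=\zeta^{-n/2}c(\zeta)$. Equation (B1) says that

$$D^2f=(n^2/4-U)f+\zeta^{-n/2}O(\zeta^n).$$

The square $F=f^2$ consequently satisfies

$$D^3F=(n^2-4U)DF-2(DU)F+\zeta^{-n}O(\zeta^n).$$

Comparing coefficients of $\zeta^{m-n}$ for $m<n$ gives

$$m(n-m)(2n-m)\,y_m=2\sum_{j=1}^d(2n-2m+j)\,u_jy_{m-j}.\tag{B3}$$

Suppose that $u\ne0$ is a critical point. By (B2), $y_{n-1}=\dots=y_{n-d}=0$. Let $p$ be the largest index with $u_p\ne0$, and let $q$ be the largest index below $n$ with $y_q\ne0$. Since $y_0=1$, we have $0\le q<n-d$, and so $m=p+q<n$.

For this $m$, the left side of (B3) vanishes. The right side reduces to $2(2n-2m+p)u_py_q$, which is nonzero. This contradiction shows that the origin is the only possible critical point.
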